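\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\partial_z\partial_{\bar z}}
\newcommand{\head}[1]{\medskip\noindent\underline{#1}:}

\title{Localised M2-branes on algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Supersymmetry allows the Hermitian metric around a membrane wrapped on a holomorphic curve in $\C^n$ to be non-K\"ahler when $n\geq3$. The metric must also obey a non-linear field equation, and it has remained unclear which curves admit a solution. We address this question in the near-horizon limit. The constraint and the field equation are reduced exactly to one matrix equation, for which we prove global existence theorems. A smooth algebraic curve carries a fully localised solution whenever the maximal slope of its normal bundle is less than half the degree of the curve. For curves with polystable normal bundle, other than lines, we obtain a complete answer within our ansatz: a localised solution exists never in $\C^2$, exactly for the conformal types $\C$ and $\C^*$ in $\C^3$, and always in $\C^4$ and $\C^5$. No symmetry of the curve is assumed and there is no expansion parameter.
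\end{abstract}

\section{Introduction}

A probe M2-brane is supersymmetric on any holomorphic curve in $\C^n$. Husain \cite{Husain}, building on \cite{FS}, found the conditions that govern its back-reaction. The central one is the constraint $\partial[H\omega^{n-1}]=0$ on the Hermitian form $\omega$, which for $n\geq 3$ is weaker than the K\"ahler condition. It is accompanied by a non-linear field equation, which was left unsolved. The local supersymmetry conditions have since been derived in full generality \cite{GP,MO}. They do not tell us whether a given curve is the source of any solution.

For plane curves, Gomberoff, Kastor, Marolf and Traschen \cite{GKMT} found that perturbation theory about flat space diverges. They suggested that curved, fully localised membranes may not exist, while Lunin \cite{Lunin} argued from a multipole expansion that they do. More is known in the near-horizon limit \cite{MN}, which retains only the curve and its normal bundle. Gauntlett, Kim, Pakis and Waldram \cite{GKPW} treated curves of constant curvature with abelian normal connection. The abelian BPS equations are known without symmetry assumptions \cite{CKMZ,BGP}, and they have explicit conical solutions \cite{defects}. Bobev, Gautason and Parmentier \cite{BGP} studied general metrics on compact curves by linearised and asymptotic expansions. They left open a global proof of the kind given for fivebranes in \cite{ABBR}.

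These results do not supply a solution for a curved algebraic curve in flat space. Such a curve is non-compact and has varying curvature, and for $n\geq3$ its normal connection is in general non-abelian.

Throughout, $\Sigma\subset\C^n$, with $2\leq n\leq5$, is a smooth connected algebraic curve other than a line. It has degree $d$, Euler number $\chi$ and normal bundle $N$. In Section \ref{crib} we collect the supergravity equations. In Section \ref{bundles} we extend $N$ over the points at infinity, so that its stability and maximal slope $\mu_{\max}$ are defined.

In Section \ref{main} we solve the equations with an ansatz built from nested ellipsoids. We call a solution of this form a \emph{localised throat} if it is smooth and source-free off $\Sigma$ and is asymptotic to $AdS_4\times S^7$, with the metric and normal connection induced from $\C^n$ on the conformal boundary. A \emph{throat of spread $r_0$} allows the membranes to occupy a ball of radius $r_0$ in the directions transverse to $\C^n$. Section \ref{bc} gives the precise definition. Our result is the following.

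\begin{theorem}\hfill
\begin{itemize}
\item[(a)] If $\mu_{\max}<d/2$, then $\Sigma$ has a localised throat.
\item[(b)] If $N$ is polystable, and either $n\geq4$, or $n=3$ and $\chi\geq0$, then $\Sigma$ has a localised throat.
\item[(c)] If $n=2$, or if $n=3$ and $\chi<0$, then $\Sigma$ has no localised throat.
\item[(d)] If $n\leq3$, then $\Sigma$ has a throat of spread $r_0$ for every $r_0>0$.
\end{itemize}
\end{theorem}

For example, the twisted cubic has a localised throat and the parabola does not. All the solutions in (a) and (b) belong to the non-K\"ahler class identified in \cite{Husain}.

\section{Wrapped Membranes: A Crib Sheet}
\label{crib}

It is convenient to treat all ten spatial directions as complex. We use coordinates $Z^i$ in which the holomorphic volume form is $d^5Z$.

\head{The Fields} Let $g$ be a Hermitian metric with inverse $G^{i\bar j}$. Put $\omega=\frac i2g_{i\bar j}dZ^i\wedge d\bar Z^j$ and $H=\det G^{i\bar j}$, and take
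\begin{equation}
ds^2=-H^{-2/3}dt^2+H^{1/3}g_{i\bar j}dZ^id\bar Z^j,\qquad F=dt\wedge d\omega .
\label{fields}
\end{equation}
Supersymmetry and the equation for $F$ read, respectively \cite{Husain,MO},
\begin{equation}
\partial[H\omega^4]=0,\qquad \partial\bar\partial[H\omega^3]=0 .
\label{husain}
\end{equation}
Since $dF=0$ and the Killing spinor is timelike, the Einstein equations follow \cite{GP}. If $g$ is block diagonal and equals $|dy|^2$ on the last $5-n$ coordinates $y$, we recover the equations of \cite{Husain} on $\C^n\times\R^{10-2n}$.

\head{A Quadratic Form} Up to constants, the components of $H\omega^4$ are the entries of $G$, and those of $H\omega^3$ are its $2\times2$ minors. Define
\begin{align*}
(T\wedge \tilde T)^{ik\bar j\bar l}&=T^{i\bar j}\tilde T^{k\bar l}+\tilde T^{i\bar j}T^{k\bar l}-T^{i\bar l}\tilde T^{k\bar j}-\tilde T^{i\bar l}T^{k\bar j},\\
B(T,\tilde T)^{i\bar j}&=\partial_k\partial_{\bar l}(T\wedge\tilde T)^{ik\bar j\bar l}.
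\end{align*}
Then (\ref{husain}) becomes\footnote{The same quadratic operator drives Ustinovskiy's Hermitian curvature flow, which Fei and Phong related to conformally balanced metrics \cite{HCF}.}
\begin{equation}
\partial_iG^{i\bar j}=0,\qquad B(G,G)=0 .
\label{quad}
\end{equation}
When $T$ and $\tilde T$ are Hermitian and divergence-free,
\begin{equation}
B(T,\tilde T)^{i\bar j}=\tilde T^{k\bar l}\partial_k\partial_{\bar l}T^{i\bar j}+T^{k\bar l}\partial_k\partial_{\bar l}\tilde T^{i\bar j}
-\partial_kT^{i\bar l}\partial_{\bar l}\tilde T^{k\bar j}-\partial_k\tilde T^{i\bar l}\partial_{\bar l}T^{k\bar j}.
\label{B}
\end{equation}

\head{The Flat Membrane} The near-horizon geometry of a flat stack has $G={\rm diag}(r^{-6},1,1,1,1)$, where $r$ is the transverse distance. This is $AdS_4\times S^7$ with a sphere of unit radius. Other charges are obtained by rescaling $ds^2$ and $F$ by constants.

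\section{Normal Bundles: Metrics and Slopes}
\label{bundles}

Put $m=n-1$. Subscripts $z,\bar z,\sigma$ denote derivatives, and inequalities between matrices are inequalities of Hermitian forms. The letters $c,C$ stand for positive constants which may change from line to line.

\head{Frames} Holomorphic vector bundles on a non-compact Riemann surface are trivial \cite{Forster}. We may therefore choose a nowhere vanishing holomorphic one-form $dz$ on $\Sigma$, and a holomorphic frame $\nu^1,\dots,\nu^m$ of the conormal bundle $N^*$, such that
\[
dz\wedge\nu^1\wedge\dots\wedge\nu^m=dx^1\wedge\dots\wedge dx^n .
\]
Here $x$ are the coordinates on $\C^n$. Regard $\nu$ as an $m\times n$ matrix. The induced metrics on $N^*$ and on $\Sigma$ are
\[
h=\nu\nu^\dagger\qquad\text{and}\qquad\lambda|dz|^2,\quad \lambda=|x_z|^2=\det h .
\]

\head{Curvature} For a metric $k$ on $N^*$, write
\[
\cR(k)=k_{z\bar z}-k_zk^{-1}k_{\bar z}.
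\]
This transforms like $k$ under a holomorphic change of frame, and
\[
\tr k^{-1}\cR(k)=\dd\ln\det k,\qquad \cR(e^\phi k)=e^\phi\big(\cR(k)+\phi_{z\bar z}k\big).
\]
Since $\cR(h)=\nu_z(1-\nu^\dagger h^{-1}\nu)\nu_z^\dagger$, we have
\begin{equation}
0\leq\cR(h)\leq\kappa h,\qquad \kappa=\dd\ln\lambda .
\label{kappa}
\end{equation}

\head{Slopes} The Gauss map extends holomorphically to the smooth compactification $\bar\Sigma$. Hence $N$, the quotient of $\C^n$ by the tangent line, extends to $\bar\Sigma$, and so do $h$ and $\kappa|dz|^2$. The metric $\lambda|dz|^2$ blows up at the punctures, so $\kappa/\lambda$ is bounded and tends to zero along the ends. Counting the poles of $dx$ gives $\deg N=d-\chi$.

The slope of a bundle is its degree divided by its rank, and $\mu_{\max}$ is the largest slope of a non-zero subbundle of $N$ on $\bar\Sigma$. A bundle is stable if all its proper non-zero subbundles have smaller slope. It is polystable if it is a direct sum of stable bundles of equal slope.

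\head{Reference Metrics} We need two standard facts about smooth metrics $k_0$ on $N^*\to\bar\Sigma$. By compactness, any such metric obeys $ch\leq k_0\leq Ch$.
\begin{itemize}
\item[(R1)] If $N$ is polystable, there is a $k_0$ for which $\cR(k_0)$ is a scalar function times $k_0$. This is the Narasimhan--Seshadri theorem \cite{NS}.
\item[(R2)] If $\theta|dz|^2$ is smooth on $\bar\Sigma$ and $\frac1\pi\int\theta\,d^2z>\mu_{\max}$, there is a $k_0$ with $\cR(k_0)\leq\theta k_0$.
\end{itemize}
Here $d^2z$ is Lebesgue measure. Fact (R2) follows as in \cite{AB}. Filter $N^*$ by subbundles with stable quotients, whose duals have slope at most $\mu_{\max}$. By \cite{NS}, each quotient has a metric with $\cR(k_j)=\theta_jk_j$ and $\frac1\pi\int\theta_j\,d^2z\leq\mu_{\max}$. Solving a Poisson equation for a conformal factor makes $(\theta-\theta_j)|dz|^2$ everywhere positive. Now add the $k_j$ in a smooth splitting, with widely separated constant weights. The second fundamental forms and their derivatives then become as small as we wish.

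\section{Membranes localised on algebraic curves $\Sigma$ in $\C^n$}
\label{main}

We work on the total space of $N\oplus\C^{4-m}$. Its fibre coordinates $w^a$, $a=1,\dots,4$, consist of $m$ normal coordinates defined by $\nu$ and the $4-m$ overall transverse coordinates $y$. The volume form is $dz\wedge d^4w$.

\subsection{An Ellipsoidal Ansatz}

Let $P^{a\bar b}(z,\bar z,\rho)$, $\rho>0$, be a smooth positive Hermitian $4\times4$ matrix with $P'\equiv\partial_\rho P>0$. Define
\[
X=w^\dagger P^{-1}w,\qquad V=\partial_z+(P_zP^{-1}w)^a\partial_a .
\]
Since $X'<0$ for $w\neq0$, the ellipsoids $X=1$ are nested.\footnote{For a flat membrane they are the confocal ellipsoids of the Coulomb branch solutions \cite{Coulomb}.} On the region that they sweep out, the equation $X=1$ defines a smooth function $\rho=\varrho(z,w)$. Our ansatz is
\begin{equation}
G=\Big[\,f\,V\otimes\bar V+P'^{a\bar b}\,\partial_a\otimes\partial_{\bar b}\,\Big]_{\rho=\varrho},\qquad f=\frac1{|X'|\det P}.
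\label{ansatz}
\end{equation}
Equivalently, with $\nabla w=dw-P_zP^{-1}w\,dz$,
\begin{equation}
g=f^{-1}|dz|^2+\nabla w^\dagger(P')^{-1}\nabla w,\qquad H=f\det P' .
\label{metric}
\end{equation}

\subsection{Solving the Supergravity Equations}

\begin{proposition}
\label{lift}
The ansatz (\ref{ansatz}) satisfies both equations (\ref{quad}) if
\begin{equation}
\det P\;P''+\cR(P)=0 .
\label{Peq}
\end{equation}
\end{proposition}

For $P=e^\varphi1$ this is, up to normalisation, the scalar equation (2.3) of \cite{BGP}. We prove the proposition directly in eleven dimensions, by writing $G$ as a sum of contributions from single ellipsoids.

\subsubsection{One Ellipsoid}

For a function $\psi(X)$ with derivative $\dot\psi$, define at fixed $\rho$
\[
T_\psi=\frac1{\det P}\Big[-\dot\psi(X)\,V\otimes\bar V+\psi(X)\,\cR(P)\Big].
\]
Matrices such as $\cR(P)$ and $P'$ are regarded as tensors with no $z$ components. We claim that\footnote{These identities are analogues of the closedness and double transgression of the Gaussian Thom form \cite{Thom}.}
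\begin{equation}
\partial_iT_\psi^{i\bar j}=0,\qquad B(T_\psi,P')=\partial_\rho T_{-\dot\psi}.
\label{thom}
\end{equation}

First take $\psi=e^{-X}$, and put $\gamma=e^{-X}/\det P$. Under any variation of $P$,
\[
\delta\gamma=\delta P^{a\bar b}\,\partial_a\partial_{\bar b}\gamma .
\]
Introduce the commuting operators
\[
\beta^z=\bar\beta^z=1,\qquad \beta^a=-P_z^{a\bar c}\partial_{\bar c},\qquad \bar\beta^b=-P_{\bar z}^{c\bar b}\partial_c .
\]
Differentiating the Gaussian gives
\[
T^{i\bar j}=\big(\beta^i\bar\beta^j+P^{i\bar j}_{z\bar z}\big)\gamma,\qquad \partial_z\gamma=-\partial_a\beta^a\gamma .
\]
It follows that $\partial_iT^{i\bar j}=(\partial_z\bar\beta^j)\gamma+P_{z\bar z}^{a\bar j}\partial_a\gamma=0$.

The tensor $P'$ is also divergence-free, because it is independent of $w$. The four terms of (\ref{B}) with $\tilde T=P'$ are, in order,
\[
\big(\beta^i\bar\beta^j+P^{i\bar j}_{z\bar z}\big)\gamma',\qquad P'^{\,i\bar j}_{z\bar z}\gamma,\qquad \beta^i(\bar\beta^j)'\gamma,\qquad (\beta^i)'\bar\beta^j\gamma .
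\]
Their sum is $\partial_\rho T^{i\bar j}$, which proves (\ref{thom}) in this case.

Replacing $P$ by $P/\tau$ proves (\ref{thom}) for $\psi=e^{-\tau X}$, for every $\tau>0$. For general $\psi$, each identity has the form of a finite sum $\sum_jc_j\psi^{(j)}(X)=0$, with smooth coefficients independent of $\psi$. The exponentials show that every $c_j$ vanishes. So (\ref{thom}) holds for all smooth $\psi$. It also holds for distributions singular only at $X=1$, since $X'\neq0$ there.

\subsubsection{Adding the Ellipsoids}

Take the step function $\psi=\Theta(1-X)$. Using (\ref{Peq}),
\[
T_\psi=\delta(\rho-\varrho)\,fV\otimes\bar V-\Theta(\rho-\varrho)\,P'' .
\]
Note that $(V\otimes\bar V)\wedge(V\otimes\bar V)=0$. On any shell $\rho_0<\varrho<\rho_1$ we therefore have
\[
G=P'(\rho_1)+\int_{\rho_0}^{\rho_1}T_\psi\,d\rho,\qquad
G\wedge G=(P'\wedge P')(\rho_1)+2\int_{\rho_0}^{\rho_1}T_\psi\wedge P'\,d\rho .
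\]
The terms at $\rho_1$ have only fibre components and are independent of $w$, so their divergences vanish. By (\ref{thom}), $\partial_iG^{i\bar j}=0$ and
\[
B(G,G)=2\big[T_{-\dot\psi}\big]_{\rho_0}^{\rho_1}.
\]
The right side is supported on the two boundary ellipsoids and vanishes inside the shell. This proves Proposition \ref{lift}.

\subsubsection{Boundary Conditions}
\label{bc}

Fix $r_0\geq0$, put $\sigma=1/\rho$, and take
\[
P=\rho\,Q\ \oplus\ (\rho+r_0^2)\,1_{4-m},
\]
where $Q(z,\bar z,\sigma)$ is a metric on $N^*$. Then $g$ has the block form required in \cite{Husain}, the first block of $P'$ is $Q-\sigma Q_\sigma$, and (\ref{Peq}) becomes
\begin{equation}
D\,Q_{\sigma\sigma}+\cR(Q)=0,\qquad D=(1+r_0^2\sigma)^{4-m}\det Q .
\label{Qeq}
\end{equation}
This equation does not depend on the choice of $dz$ and $\nu$, because $\det Q\,|dz|^2$ does not.

\head{Definition} A \emph{throat of spread $r_0$} is a smooth positive solution of (\ref{Qeq}) on $\Sigma\times[0,\infty)$ such that
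\begin{itemize}
\item[(T1)] $Q=h$ at $\sigma=0$, and the eigenvalues of $h^{-1}Q$ tend to $1$ along the ends of $\Sigma$, uniformly for bounded $\sigma$;
\item[(T2)] $Q-\sigma Q_\sigma>0$;
\item[(T3)] $Q/\sigma\to0$ as $\sigma\to\infty$, at each point of $\Sigma$.
\end{itemize}
It is \emph{localised} if $r_0=0$.

Condition (T2) makes the metric positive. By (T3), the ellipsoids sweep out the whole complement of $\Sigma\times\{|y|\leq r_0\}$, so the solution is smooth and source-free there.

Condition (T1) records the embedding of the curve. Let $r$ be the length of $w$ in the induced metric. Since $Q$ is smooth at $\sigma=0$, we have $\varrho/r^2\to1$, $f\lambda r^6\to1$ and $Hr^6\to1$ as $r\to\infty$. Thus
\begin{equation}
ds^2\simeq r^4\big(-dt^2+\lambda|dz|^2\big)+r^{-2}|\nabla w|^2,
\label{asym}
\end{equation}
with the induced metric and connection on $N$. After a dilation of $w$ by $R$, and of $z-z_0$ and $t$ by $R^{-2}$, the fields converge smoothly to those of the flat membrane as $R\to\infty$. Since $*F$ is closed, every seven-sphere linking the source carries the full membrane charge.

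\subsection{The Power of the Maximum Principle}

We solve (\ref{Qeq}) on bounded cylinders and then let the cylinders grow. This strategy, and the comparison of metrics through traces, come from the work of Simpson and Donaldson on the Hermitian Yang--Mills equation \cite{SD}. Here the coefficient $D$ depends on the unknown, and we must also secure (T2) and (T3).

\subsubsection{Three Inequalities}

Given a solution $Q$, define operators on positive functions by
\[
\cL\phi=D\phi_{\sigma\sigma}+\phi_{z\bar z},\qquad
\cM\phi=D\,\frac{\phi_{\sigma\sigma}}\phi+\dd\ln\phi=\frac{\cL\phi}\phi-\frac{|\phi_z|^2}{\phi^2}.
\]
They satisfy
\begin{equation}
\cM\phi_1-\cM\phi_2=\big(\cL+D\,(\ln\phi_1\phi_2)_\sigma\,\partial_\sigma\big)\ln(\phi_1/\phi_2).
\label{ratio}
\end{equation}
In particular, $\cM\phi_1\leq\cM\phi_2$ at an interior maximum of $\phi_1/\phi_2$.

A \emph{cylinder} is a set $U=\Omega\times(0,\ell)$, where $\Omega\subset\Sigma$ is relatively compact with smooth boundary. Let $\phi_\Omega$ solve $\dd\phi_\Omega=-1$ and vanish on $\partial\Omega$. The weak maximum principle holds on $U$ for $\cL+\alpha\partial_\sigma$ with any function $\alpha$, because subtracting $\epsilon\phi_\Omega$ makes a subsolution strict.

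\begin{lemma}
\label{ineq}
Let $Q$ solve (\ref{Qeq}).
\begin{itemize}
\item[(i)] The function $p=(\det Q)^{1/m}$ obeys $\cM p\leq0$.
\item[(ii)] If $k$ is independent of $\sigma$ and $\cR(k)\leq\theta k$, then $\Lambda=\tr k^{-1}Q$ obeys $\cL\Lambda/\Lambda\geq\cM\Lambda\geq-\theta$.
\item[(iii)] Let $Y>0$ be continuous on $\bar U$ and smooth in $U$, with $DY_{\sigma\sigma}+\alpha Y_\sigma+\cR(Y)\leq0$. Let $\hat\nu(z)$ be a holomorphic matrix with $m$ rows. If $Y\geq\hat\nu\hat\nu^\dagger$ on $\partial U$, then this holds throughout $U$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Concavity of $\det^{1/m}$ gives $p_{\sigma\sigma}/p\leq\frac1m\tr Q^{-1}Q_{\sigma\sigma}$. Now multiply (\ref{Qeq}) by $Q^{-1}$ and take the trace.

(ii) At a given point choose a holomorphic frame with $k=1$ and $k_z=0$, keeping the coefficient $D$ fixed. By Cauchy--Schwarz,
\[
\cL\Lambda=\tr Q_zQ^{-1}Q_{\bar z}-\tr\cR(k)Q\ \geq\ |\Lambda_z|^2/\Lambda-\theta\Lambda .
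\]

(iii) Write $\|\zeta\|^2=\zeta^\dagger Y^{-1}\zeta$. For a holomorphic column $\zeta(z)$,
\begin{align*}
(\cL+\alpha\partial_\sigma)\|\zeta\|^2={}&\|\zeta_z-Y_zY^{-1}\zeta\|^2+2D\|Y_\sigma Y^{-1}\zeta\|^2\\
&-\zeta^\dagger Y^{-1}\big(DY_{\sigma\sigma}+\alpha Y_\sigma+\cR(Y)\big)Y^{-1}\zeta\ \geq0 .
\end{align*}
The inequality $Y\geq\hat\nu\hat\nu^\dagger$ is equivalent to $\|\hat\nu e\|\leq|e|$ for all constant vectors $e$. Apply the maximum principle with $\zeta=\hat\nu e$.
\end{proof}

\subsubsection{The Dirichlet Problem}

We will deform the boundary values along $h_s=(1-s)1+sh$, $0\leq s\leq1$. Each $h_s$ has the form $\hat\nu\hat\nu^\dagger$, with $\hat\nu=(\sqrt{1-s}\,1,\sqrt s\,\nu)$. Let $\delta$ be the distance to $\partial U$ in the metric $\lambda|dz|^2+d\sigma^2$.

The corners of $U$ are handled by reflection. Extend $Q-h_s$ oddly, and $D$ evenly, across $\sigma=0$ and $\sigma=\ell$. This gives a problem on the smooth domain $\Omega\times(\R/2\ell\mathbb Z)$. For operators with continuous coefficients, the linear Dirichlet problem there is uniquely solvable in $W^{2,q}$, $1<q<\infty$, with the usual local and global estimates \cite[Chapter 9]{GT}. Our solutions will lie in all these spaces, and hence in $C^1(\bar U)$. Schauder estimates make them smooth away from the corners.

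\begin{lemma}
\label{grad}
Consider a family of solutions of (\ref{Qeq}) on cylinders, with boundary values $h_s$. Suppose that the cylinders all agree in a neighbourhood of a compact set $K$, and that in this neighbourhood
\begin{equation}
c\leq Q\leq C,\qquad |Q-h_s|\leq C\delta,\qquad |Q_\sigma|\leq C/\delta
\label{hyp}
\end{equation}
with fixed constants. Then $|\nabla Q|$ is uniformly bounded on $K\cap\bar U$.
\end{lemma}

\begin{proof}
Suppose not. Maximise $|\nabla Q|$ times the distance to the complement of a smaller neighbourhood of $K$. This gives solutions $Q_j$ and points at which $M_j=|\nabla Q_j|\to\infty$, with $|\nabla Q_j|\leq2M_j$ within distance $R_j/M_j$, where $R_j\to\infty$.

Magnify $z$ and $\sigma$ by $M_j$ about these points. The rescaled equations are uniformly elliptic, with uniformly Lipschitz coefficients and bounded right sides. By the $W^{2,q}$ estimates a subsequence converges locally in $C^1$, up to the boundary. The limit has non-zero gradient at the origin.

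Let $\delta_j$ be the value of $\delta$ at the chosen points. If $M_j\delta_j$ is bounded along a subsequence, the second bound in (\ref{hyp}) makes the limit constant, which is a contradiction.

Otherwise the limit solves the equation on all of $\C\times\R$. By the third bound it is independent of $\sigma$, so
\[
\dd\tr Q=\tr Q_zQ^{-1}Q_{\bar z}\geq0 .
\]
A bounded subharmonic function on $\C$ is constant. Hence $Q_z=0$, which is again a contradiction.
\end{proof}

\begin{proposition}
\label{dirichlet}
On every cylinder, (\ref{Qeq}) has a solution with $Q=h$ on $\partial U$ such that
\[
Q\geq h,\qquad S_0\equiv Q-\sigma Q_\sigma\geq h,\qquad S_\ell\equiv Q+(\ell-\sigma)Q_\sigma\geq h .
\]
\end{proposition}

\begin{proof}
We first estimate any solution with boundary values $h_s$ for which $S_0,S_\ell>0$ on $\bar U$. Such a solution is positive, since $Q=(1-\sigma/\ell)S_0+(\sigma/\ell)S_\ell$.

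Lemma \ref{ineq}(iii) gives $Q\geq h_s$, so $D\geq c$. Since $\cL\tr Q\geq0$, we have $\cL\tr(Q-h_s)\geq-C$. The maximum principle gives
\[
0\leq\tr(Q-h_s)\leq C\min\{\phi_\Omega,\ \sigma(\ell-\sigma)\}.
\]
Positivity of $S_0$ and $S_\ell$ means that $-Q/(\ell-\sigma)<Q_\sigma<Q/\sigma$. Thus (\ref{hyp}) holds on $\bar U$, and Lemma \ref{grad} gives $\|Q\|_{C^1}<M$, with $M$ independent of $Q$ and $s$.

Next we improve the positivity of $S_0$ and $S_\ell$. With $A=Q_zQ^{-1}$, the linearisation of $\cR$ at $Q$ satisfies, for $S>0$,
\begin{align*}
d\cR(S)&=S_{z\bar z}-AS_{\bar z}-S_zA^\dagger+ASA^\dagger\\
&=\cR(S)+(S_z-AS)S^{-1}(S_z-AS)^\dagger\ \geq\ \cR(S).
\end{align*}
Take $S=S_0$. By homogeneity $d\cR(S)=\cR(Q)-\sigma\partial_\sigma\cR(Q)$, and (\ref{Qeq}) gives $\cR(Q)=DS_\sigma/\sigma$. Therefore
\[
DS_{\sigma\sigma}+(D_\sigma-2D/\sigma)S_\sigma+\cR(S)\leq0 .
\]
On the bottom and side of the cylinder, $S_0=h_s$. On the top, $Q\geq h_s$ forces $Q_\sigma\leq0$, so $S_0\geq h_s$. Lemma \ref{ineq}(iii) now gives $S_0\geq h_s$ everywhere. The same argument with $\sigma$ replaced by $\ell-\sigma$ gives $S_\ell\geq h_s$.

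Finally, choose $\epsilon>0$ with $h_s\geq2\epsilon$ on $\bar\Omega$ for all $s$. Let $\mathcal O$ be the open set of Hermitian matrix functions in $C^1(\bar U)$ with $S_0,S_\ell>\epsilon$ and $\|Q\|_{C^1}<M$. For $Q\in\bar{\mathcal O}$, let $\mathcal T_sQ$ be the solution $Y$ of the linear problem
\[
D(Q)\,Y_{\sigma\sigma}+Y_{z\bar z}=Q_zQ^{-1}Q_{\bar z},\qquad Y|_{\partial U}=h_s .
\]
The $W^{2,q}$ estimates make $\mathcal T_s$ a continuous compact homotopy. The bounds above show that it has no fixed point on $\partial\mathcal O$.

At $s=0$ a fixed point obeys $Q\geq1$ and $\tr Q\leq m$, so it is the constant $1$. The derivative of $\mathcal T_0$ vanishes there, because the right side is quadratic in $\nabla Q$. The Leray--Schauder degree is therefore $1$, and $\mathcal T_1$ has a fixed point.
\end{proof}

\subsubsection{Removing the Cut-offs}

\begin{proposition}
\label{limit}
Suppose that the solutions of Proposition \ref{dirichlet} obey
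\begin{equation}
Q\leq\Phi(\sigma)\,h,
\label{Phi}
\end{equation}
where $\Phi$ is increasing, independent of the cylinder, and $\Phi(\sigma)/\sigma\to0$ at infinity. Then there is a throat with $h\leq Q\leq\Phi h$ and $Q_\sigma\geq0$.
\end{proposition}

\begin{proof}
Put $\Lambda=\frac1m\tr h^{-1}Q$. We know that $1\leq\Lambda\leq\Phi$ and $D\geq\lambda$. By (\ref{kappa}) and Lemma \ref{ineq}(ii), $\cL\Lambda\geq-\kappa\Lambda$.

Fix $x_0\in\Sigma$ and $R,\sigma_0>0$, and take a cylinder containing the set $\{|x-x_0|\leq R,\ 0<\sigma\leq\sigma_0\}$. Let $\eta$ be the maximum of $\kappa/\lambda$ on this set. The function
\[
b=1+\Phi(\sigma_0)\Big[\frac\sigma{\sigma_0}+\frac{|x-x_0|^2}{R^2}+\frac12\big(R^{-2}+\eta\big)\sigma(\sigma_0-\sigma)\Big]
\]
dominates $\Lambda$ on its boundary. Since $\dd|x-x_0|^2=\lambda$, we also have $\cL b\leq-\Phi(\sigma_0)\eta\lambda\leq\cL\Lambda$. Hence
\begin{equation}
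0\leq\Lambda(x_0,\sigma)-1\leq\sigma\,\Phi(\sigma_0)\Big[\frac1{\sigma_0}+\frac{\sigma_0}2\big(R^{-2}+\eta\big)\Big],\qquad \sigma\leq\sigma_0 .
\label{near}
\end{equation}

Now let the cylinders exhaust $\Sigma\times(0,\infty)$. By (\ref{Phi}), (\ref{near}) and $S_0,S_\ell>0$, the bounds (\ref{hyp}) hold near each compact subset of $\Sigma\times[0,\infty)$. Lemma \ref{grad}, followed by $W^{2,q}$ and Schauder estimates, gives a subsequence that converges smoothly on compact sets. The limit equals $h$ at $\sigma=0$. It obeys $S_0\geq h$ and $h\leq Q\leq\Phi h$, which give (T2) and (T3). The bound $Q_\sigma>-Q/(\ell-\sigma)$ becomes $Q_\sigma\geq0$.

For the rest of (T1), send $x_0$ to infinity in (\ref{near}) with $R=|x_0|/2$, so that $\eta\to0$. Then send $\sigma_0\to\infty$.
\end{proof}

\subsubsection{Barriers}

It remains to establish (\ref{Phi}). This is where the global geometry of the curve enters. All constants below are independent of the cylinder.

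\head{Small Slope, Part (a)} Choose $v$ with $2\mu_{\max}/d<v<1$. The density $\theta=\frac v2\dd\ln(1+|x|^2)$ is smooth on $\bar\Sigma$, and $\frac1\pi\int\theta\,d^2z=vd/2$. Take $k_0$ from (R2) and set
\[
k=(1+|x|^2)^{-v/2}k_0,\qquad \Lambda=\tr k^{-1}Q .
\]
Then $\cR(k)\leq0$, so $\cL\Lambda\geq0$. Define
\[
R=\sqrt{1+|x|^2+\sigma^2},\qquad W=\sigma+\epsilon R,\qquad \epsilon=\frac{1-v}3 .
\]
We have $W\leq2R$, $W_\sigma\geq1$ and $\cL R\leq(2D+\lambda)/(2R)\leq3D/(2R)$. Therefore
\[
\cL W^v\leq vW^{v-2}\big[W\cL W-(1-v)DW_\sigma^2\big]\leq vW^{v-2}D\,\big[3\epsilon-(1-v)\big]=0 .
\]
On $\partial U$ we have $\Lambda\leq C(1+|x|^2)^{v/2}\leq CW^v$. So $\Lambda\leq CW^v$ throughout, and
\[
Q\leq\Lambda k\leq C(1+\sigma)^vh .
\]
This proves (a).

\head{Polystable Bundles, Part (b)} If $n=3$ and $\chi=1$, then $\mu_{\max}=(d-1)/2$ and part (a) applies.

For the other cases take $k_0$ from (R1), and set $k=k_0/(\det k_0)^{1/m}$. Then $\cR(k)=0$ and $ch\leq\lambda^{1/m}k\leq Ch$. With $\Lambda=\tr k^{-1}Q$, Lemma \ref{ineq} gives $\cM\Lambda\geq0\geq\cM p$. By (\ref{ratio}), $\Lambda/p$ attains its maximum on $\partial U$, so
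\begin{equation}
\Lambda\leq Cp .
\label{round}
\end{equation}
In other words, the normal sections of the ellipsoids have bounded eccentricity.

Suppose that we can find a positive function $b$ on $\Sigma\times[0,\infty)$ with
\begin{equation}
b_{\sigma\sigma}<0,\qquad \dd\ln b\leq-C_1b^{m-1}b_{\sigma\sigma},\qquad c\leq b/\lambda^{1/m}\leq\Phi_0(\sigma).
\label{barrier}
\end{equation}
The ratio $\Lambda/b$ is bounded on $\partial U$. At an interior maximum,
\[
0\leq\cM\Lambda\leq\cM b\leq(p^m-C_1b^m)\,b_{\sigma\sigma}/b .
\]
Thus $p^m\leq C_1b^m$ at that point, and (\ref{round}) bounds $\Lambda/b$ there too. We conclude that $Q\leq\Lambda k\leq C\Phi_0h$.

For $m=3,4$, take
\[
b=\lambda^{1/m}(1+\sigma)^{2/m}.
\]
Then $-b^{m-1}b_{\sigma\sigma}=\frac2m(1-\frac2m)\lambda$ and $\dd\ln b=\kappa/m\leq C\lambda$. So (\ref{barrier}) holds with $\Phi_0=(1+\sigma)^{2/m}$.

The last case is $m=2$, $\chi=0$, that is, $\Sigma\cong\C^*$. Let $e^z$ be the coordinate on $\C^*$, let $\xi={\rm Re}\,z$, and let $d_\pm\geq1$ be the pole orders of $x$ at the two punctures. Then $\sqrt\lambda$ is comparable to $E=E_++E_-\geq1$, where $E_\pm=e^{\pm d_\pm\xi}$. Define
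\[
\phi(\tau)=\frac{e^3+\tau}{\sqrt L},\qquad L=\ln(e^3+\tau),\qquad b=\sum_\pm E_\pm\,\phi(\sigma/E_\pm).
\]
Since $L\geq3$, differentiation gives $\dot\phi>0$, $\phi-\tau\dot\phi>0$ and
\[
-\phi\ddot\phi=\frac1{2L^2}\Big(1-\frac3{2L}\Big)\geq\frac1{4L^2},\qquad
\frac{\phi-\tau\dot\phi+\tau^2\ddot\phi}\phi\leq2e^{3-L}+\frac3{4L^2}\leq\frac C{L^2}.
\]
Writing $L_\pm=L(\sigma/E_\pm)$, we find
\[
\dd\ln b\leq\frac{b_{\xi\xi}}{4b}\leq C\sum_\pm L_\pm^{-2}\leq-4C\,b\,b_{\sigma\sigma}.
\]
The function $E\phi(\sigma/E)$ increases with $E$, so $\phi(0)E\leq b\leq2E\phi(\sigma)$. Thus (\ref{barrier}) holds with $\Phi_0=C\phi(\sigma)$, which is $o(\sigma)$. This proves (b).

\head{Spread Membranes, Part (d)} Let $m\leq2$ and $r_0>0$. Put $\Lambda=\frac1m\tr h^{-1}Q$ and $\eta=\sup\kappa/\lambda$. All eigenvalues of $h^{-1}Q$ are at least $1$, so $D\geq(1+r_0^2\sigma)^2\lambda\Lambda$. Hence
\[
\cL\Lambda\geq-\kappa\Lambda\geq-\frac{\eta D}{(1+r_0^2\sigma)^2}=\cL b,\qquad b=1+\frac\eta{r_0^4}\ln(1+r_0^2\sigma).
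\]
The maximum principle gives $Q\leq mbh$, which proves (d).

\subsubsection{Obstructions}

To prove (c), suppose that $Q$ is any localised throat, so that $D=p^m$. In each step below we choose a function $b$ on $\Sigma\times[0,\ell]$, positive in the interior, for which $b/p\leq1$ at $\sigma=0,\ell$ and $\limsup b/p\leq1$ along the ends. If $b>p$ anywhere, then $b/p$ has an interior maximum, and $\cM b\leq\cM p\leq0$ there. So $p\geq b$ follows once we show that $\cM b>0$ wherever $b>p$.

First take $b=(1-\sigma/\ell)^2\lambda^{1/m}$. Condition (T1) gives the required boundary behaviour, and $\cM b>0$ because $\kappa\geq0$. Letting $\ell\to\infty$ gives $p\geq\lambda^{1/m}$.

\head{Hyperbolic Curves} If $\chi<0$, then $\Sigma$ has a complete metric $\hat\lambda|dz|^2$ with $\dd\ln\hat\lambda=\hat\lambda$. Its ends are cusps, so $\hat\lambda/\lambda\to0$ along them. Take
\[
b=\frac12\,\ell^{2/m}\,\frac\sigma\ell\Big(1-\frac\sigma\ell\Big)\hat\lambda^{1/m}.
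\]
Where $b>p$,
\[
\cM b>b^{m-1}b_{\sigma\sigma}+\frac{\hat\lambda}m\geq\Big(\frac1m-8^{1-m}\Big)\hat\lambda\geq0 .
\]
Choosing $\ell=2\sigma$, we obtain
\begin{equation}
p\geq\tfrac18(2\sigma)^{2/m}\hat\lambda^{1/m}.
\label{lower}
\end{equation}
For $m\leq2$ this contradicts (T3).

\head{The Remaining Plane Curves} Let $m=1$ and $\chi\geq0$. Use the coordinate $z$ on $\C$, or $e^z$ on $\C^*$, and put $\xi={\rm Re}\,z$. Since $\Sigma$ is not a line, $\lambda\geq c(1+\xi^2)$, and $\lambda/(1+|\xi|)\to\infty$ along the ends. Take $\ell=R^2$ and
\[
b=\frac\epsilon R\,\sigma\Big(1-\frac\sigma{R^2}\Big)\sqrt{R^2+\xi^2}.
\]
Where $b>p$ we have $c\,\xi^2<\frac\epsilon4R\sqrt{R^2+\xi^2}$. For a sufficiently small $\epsilon<1/20$, independent of $R$, this forces $|\xi|\leq R/2$. At such points
\[
\cM b\geq b_{\sigma\sigma}+\frac{R^2-\xi^2}{4(R^2+\xi^2)^2}\geq\frac1{R^2}\Big(\frac3{25}-\sqrt5\,\epsilon\Big)>0 .
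\]
Choosing $R^2=2\sigma$ gives $Q\geq\epsilon\sigma/2$ at $\xi=0$, which contradicts (T3). This completes the proof of the Theorem.

\subsection{The Solutions}

\head{Monomial Curves} Let $x=(u^{a_1},\dots,u^{a_n})$, where $a_1<\dots<a_n$ are non-zero integers and one of them equals $1$. The covectors $a_j\,dx^{j+1}-a_{j+1}u^{a_{j+1}-a_j}dx^j$ span $N^*$, and their leading terms are independent at $u=0$ and at $u=\infty$. Hence
\[
N=\bigoplus_j\mathcal O(a_{j+1}-a_j).
\]
If $a_1=1$, part (a) applies whenever every gap $a_{j+1}-a_j$ is less than $a_n/2$. This includes $(u,u^2,\dots,u^n)$ for $n=3,4,5$, and also unstable examples such as $(u,u^2,u^3,u^5)$.

The parabola has $\mu_{\max}=d/2$ and no localised throat, so the strict inequality in (a) cannot be relaxed in general. The curve $(u^{-1},u,u^3)$ also has $\mu_{\max}=d/2$, but it is polystable and (b) applies.

\head{Higher Genus} If the projective closure of $\Sigma$ is smooth and transverse to the hyperplane at infinity, then $N$ is its projective normal bundle twisted by $\mathcal O(-1)$. A generic complete intersection of $n-1$ hypersurfaces of the same degree, at least two, therefore has polystable $N$. It has a localised throat exactly when $n\geq4$. Part (b) also covers the general Brill--Noether curves in $\mathbb P^4$ whose normal bundles are shown to be stable in \cite{CJL}.

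\head{Non-K\"ahler Geometry} The K\"ahler subclass of \cite{Husain} consists of solutions for which $H^{1/m}\omega$ is closed at fixed $y$. In the limit (\ref{asym}), the restriction of this form to a fibre of $N$ tends, after rescaling, to $r^{-6/m}$ times the flat form. That is not closed for $m\geq2$. So none of our localised throats is in the K\"ahler subclass.

\head{Redshift} Our localised solutions have $Q_\sigma\geq0$, that is, $\rho P'\leq P$. Hence $|X'|\leq\sigma$ on $X=1$. With $\det P'\geq\lambda$, equation (\ref{metric}) gives
\[
H\geq\sigma^3/\Phi(\sigma)^m .
\]
Thus $g_{tt}\to0$ at the brane whenever $n\leq4$, and also for the solutions of part (b) with $n=5$. This is the strong form of the criterion of \cite{MN}. For hyperbolic curves, (\ref{lower}) shows that the growth rate $\sigma^{2/m}$ found in (b) is exact.

\section{Taking Stock}
\label{end}

The constraint of \cite{Husain} describes the Hermitian metrics that supersymmetry allows. We have solved it, together with the field equation, for large classes of algebraic curves with their induced geometry. The outcome depends on the curve in a way that a probe does not detect. Within our ansatz, a curved membrane cannot be localised in $\C^2$, where the constraint is the K\"ahler condition. In the non-K\"ahler geometries available for $n\geq3$ it can, under conditions on the Euler number and the normal bundle.

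Several questions remain open. Our solutions are near-horizon geometries, and we have not joined them to an asymptotically flat region, so they do not settle the question of \cite{GKMT} in its original setting. The obstructions in (c) apply to the ansatz (\ref{ansatz}) only. We have not proved uniqueness, or regularity of the horizon at $\sigma=\infty$. Finally, apart from the cases excluded by (c), the Theorem leaves undecided the curves for which $N$ is not polystable and $\mu_{\max}\geq d/2$.

\end{document}
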